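\documentclass{article}
\usepackage[a4paper,width=150mm,top=25mm,bottom=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{parskip}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Orb}{Orb}
\DeclareMathOperator{\Glo}{Glo}
\DeclareMathOperator{\Hom}{Hom}
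\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Idem}{Idem}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\imap}{\underline{\mathrm{map}}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\einfty}{\mathbb{E}_\infty}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\EF}{\widetilde{E\mathcal{F}}}
\newcommand{\KU}{\mathrm{KU}}

\begin{document}
\title{A short proof of the family completion theorem\\ for tempered cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An oriented \(\PP\)-divisible group \(\GG\) over a noetherian \(\einfty\)-ring \(R\) determines a genuine \(G\)-ring spectrum \(R(\GG)_G\) for each finite group \(G\).
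Tokic proved that completing its modules at a family \(\cF\) of subgroups is the same as completing them at the ideal of those classes in \(\pi_0R(\GG)^G\) which vanish on \(\cF\).
We give a short proof.
Over a strict henselization of \(R\) the family determines an idempotent, which can be written down on abelian subgroups and which extends to \(G\) because idempotents commute with limits.
The theorem can then be read off from geometric fixed points, with no induction over subgroups, no character theory, and no stacks.
We also recover Tokic's results in bounded height and over locally noetherian geometric stacks.
\end{abstract}

\tableofcontents

\section{Introduction}

For a finite group \(G\), the theorem of Atiyah and Segal \cite{AS69} computes \(\KU^0(BG)\) by completing the representation ring at its augmentation ideal.
Adams, Haeberly, Jackowski, and May \cite{AHJM88} extended it from \(EG\) to the universal space \(E\cF\) of any family \(\cF\) of subgroups.
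The relevant ideal then consists of the virtual representations which restrict to zero on every member of \(\cF\).

Lurie's tempered cohomology \cite{Ell3} places equivariant \(K\)-theory in a large class of theories, one for each oriented \(\PP\)-divisible group.
Gepner, Linskens, and Pol \cite{GLP} represented these theories by global ring spectra and treated the family of proper subgroups of a finite abelian group.
Konovalov and Prikhodko \cite{KP26} prove a related completion theorem for abelian compact Lie groups.
The theorem for all finite groups and all families is due to Tokic \cite{Tok26}, whose proof is the only one we know of.

The purpose of this paper is to give a simpler proof of Tokic's theorem.

\subsection{Main results}

Let \(\GG\) be an oriented \(\PP\)-divisible group over a noetherian \(\einfty\)-ring \(R\), and let \(R(\GG)\) be the associated global ring spectrum.
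For a finite group \(G\) and a family \(\cF\) of its subgroups, put
\[I_\GG(\cF)=\bigcap_{K\in\cF}\ker\bigl(\pi_0R(\GG)^G\to\pi_0R(\GG)^K\bigr).\]
The family gives a recollement \(\cR(\EF)\) of \(\Sp_G\), and the ideal gives a recollement \(\cR(I_\GG(\cF))\) of \(\Mod_{R(\GG)^G}(\Sp)\).
Both categories act on \(R(\GG)_G\)-modules.
The three statements below are theorems A, B, and C of \cite{Tok26}; our contribution is the proof.

\begin{introthm}[theorem~\ref{thm:main}]
For every finite group \(G\) and every family \(\cF\) there is an equivalence of recollements
\[\cR(\EF)\otimes_{\Sp_G}\Mod_{R(\GG)_G}(\Sp_G)\simeq\cR(I_\GG(\cF))\otimes_{\Mod_{R(\GG)^G}(\Sp)}\Mod_{R(\GG)_G}(\Sp_G).\]
In particular \(M^\wedge_{I_\GG(\cF)}\simeq\imap(E\cF_+,M)\) for every \(R(\GG)_G\)-module \(M\).
\end{introthm}

One of the lemmas in the proof also bounds the groups which matter in a given height.

\begin{introthm}[proposition~\ref{prop:height}]
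Suppose that the \'etale part of \(\GG_{(\ell)}\) has height at most \(n\) at every point of \(\Spec R\) and for every prime \(\ell\).
Then the functor \(\BB G\mapsto R(\GG)^G\) on finite groups is right Kan extended from the abelian groups with at most \(n\) generators.
\end{introthm}

Lastly, theorem A globalizes to any stack \(\cM\) which is a small colimit of noetherian affines along flat maps.
Following Tokic, we call these locally noetherian geometric stacks.
The recollement \(\cR(I_\GG(\cF))\) is then glued from the affine charts (construction~\ref{cons:stack}).

\begin{introthm}[theorem~\ref{thm:stack}]
Let \(\GG\) be an oriented \(\PP\)-divisible group over a locally noetherian geometric stack \(\cM\).
Then \(\cR(\EF)\) and \(\cR(I_\GG(\cF))\) induce the same recollement of \(\Mod_{\cO_\cM(\GG)_G}(\Sp_G\otimes\QCoh(\cM))\).
\end{introthm}

\subsection{Proof ideas}

Tokic, like Adams, Haeberly, Jackowski, and May, compares the complete objects by induction over subgroups.
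The inductive step has to compare the ideals attached to two groups, both possibly nonabelian.
For this he introduces a character stack, develops a theory of support for its points using the connected-\'etale sequence and Lurie's character theorem, and transports recollements along its affinization map.

We compare the nilpotent objects instead.
These are detected by geometric fixed points, which vanish at nonabelian subgroups.
So no induction is needed, and we only have to understand the zeros of \(I_\GG(\cF)\) on an abelian subgroup \(B\).
A geometric point of \(\pi_0R(\GG)^B\) is a homomorphism \(\widehat B\to\GG(k)\), and its kernel determines a subgroup of \(B\), the support of the point.
The key claim is that the zeros of \(I_\GG(\cF)\) have support in \(\cF\).

To prove the claim we must produce elements of \(\pi_0R(\GG)^G\).
This ring is \(\pi_0\) of a homotopy limit over the abelian subgroups, so compatible classes on those subgroups need not lift to it.
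Compatible \emph{idempotents}, however, always lift, and uniquely.
Over a strictly henselian base every \(\{0,1\}\)-valued function on the geometric points over the closed point is an idempotent.
We take the function which records whether the support lies outside \(\cF\).
Its lift belongs to the extension of \(I_\GG(\cF)\) to this base, and the claim follows.

Beyond its construction, the proof uses two facts about tempered cohomology.
One is the vanishing of geometric fixed points at nonabelian groups, due to Balderrama, Davies, and Linskens \cite{BDL26}, on which \cite{Tok26} relies as well.
The other is Lurie's reformulation of the orientation condition in terms of groups of prime order.
It takes the place of the result for all abelian groups which \cite{Tok26} quotes from \cite{GLP}.
No result of \cite{Tok26} is used.

Several of the ideas have earlier sources.
Supports go back to Segal \cite{Seg68}, and were brought to tempered cohomology by Tokic.
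Proposition~\ref{prop:zeros} is a version of his description of the vanishing locus of \(I_\GG(\cF)\) in \cite[\S3.1]{Tok26}.
He too proves it by splitting \(R(\GG)^G\) after a flat extension of the base, with the splitting supplied by the character theorem.
Lemma~\ref{lem:detect} is a form of \cite[prop.~15.14]{GLP}.
That idempotents commute with limits is recorded by Mathew \cite{Mat16}.
Using this over a local base is in the spirit of Quillen's analysis of the spectrum of a finite limit of rings \cite[\S8]{Qui71}, which Mathew, Naumann, and Noel \cite{MNN19} applied to equivariant ring spectra.

\subsection{Outline}

Section~\ref{sec:rec} recalls the two recollements and the descent property of idempotents.
Section~\ref{sec:tempered} begins with the facts we quote about tempered cohomology.
The idempotent is constructed in section~\ref{ssec:support}, theorems A and B are proved in section~\ref{ssec:affine}, and theorem C in section~\ref{ssec:stacks}.

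\subsection{Conventions}

Categories are \(\infty\)-categories, and all groups of equivariance are finite.
A family is a set of subgroups closed under conjugation and passage to subgroups.
We write \(\Orb_\cF(G)\) for the category of orbits \(G/B\) with \(B\in\cF\), and \(\Glo\) for the global orbit category of finite groups, with objects \(\BB G\).
The Pontryagin dual of an abelian group \(B\) is \(\widehat B\).

\section{Prerequisites about recollements}\label{sec:rec}

Let \(L\) be an idempotent algebra in a presentably symmetric monoidal stable category \(C\), and let \(X\) be a \(C\)-module.
Tensoring the recollement \(\cR(L)\) of \(C\) with \(X\) gives the recollement of \(X\) whose localization functor is \(L\otimes-\).
An object \(m\in X\) is \emph{nilpotent} if \(L\otimes m\simeq0\), \emph{local} if \(m\to L\otimes m\) is an equivalence, and \emph{complete} if the cotensor \(m^L\) vanishes.
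The local objects are the right orthogonal of the nilpotent ones, and the complete objects are the right orthogonal of the local ones.
Hence two recollements of \(X\) are equivalent as soon as they have the same nilpotent objects.

\subsection{Recollements associated to ideals}

Let \(T\) be an \(\einfty\)-ring and \(I=(x_1,\dots,x_r)\) an ideal of \(\pi_0T\).
The recollement \(\cR(I)\) of \cite[ch.~7]{SAG} belongs to the idempotent algebra \(L_I\) in the cofibre sequence
\[\Gamma_I=\bigotimes_{i=1}^r\fib\bigl(T\to T[x_i^{-1}]\bigr)\longrightarrow T\longrightarrow L_I.\]
We have \(\Gamma_I[x^{-1}]\simeq0\) for \(x\in I\), and \(\Gamma_I\otimes m\simeq m\) if every \(m[x_i^{-1}]\) vanishes.
So, in any \(\Mod_T(\Sp)\)-module,
\begin{equation}\label{eq:Inil}
m\text{ is \(I\)-nilpotent}\iff m[x^{-1}]\simeq0\text{ for all }x\in I.
\end{equation}
For a \(T\)-module spectrum \(N\), the vanishing of \(N[x^{-1}]\) means that each element of \(\pi_*N\) is killed by a power of \(x\).
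The elements \(x\) with this property form a radical ideal of \(\pi_0T\).

\subsection{Recollements associated to families of subgroups}

The geometric fixed point functors \(\Phi^H:\Sp_G\to\Sp\) are symmetric monoidal, colimit preserving, and jointly conservative.
They send the idempotent algebra \(\EF\) to \(0\) if \(H\in\cF\) and to \(\Sph\) otherwise.
Therefore
\begin{equation}\label{eq:Fnil}
M\text{ is \(\cF\)-nilpotent}\iff\Phi^HM\simeq0\text{ for all }H\notin\cF.
\end{equation}
If \(M\) is a module over \(A\in\CAlg(\Sp_G)\), then \(\Phi^HM\) is a module over each of the rings \(A^G\to A^H\to\Phi^HA\), and \(\Phi^H(M[x^{-1}])\simeq(\Phi^HM)[x^{-1}]\) for \(x\in\pi_0A^G\).

Write \(\Idem(T)\) for the set of idempotent elements of \(\pi_0T\).

\begin{lemma}\label{lem:idem}
Let \(A\in\CAlg(\Sp_G)\) be \(\cF\)-nilpotent.
For every subgroup \(K\subset G\), restriction induces
\[A^K\simeq\lim_{K/B\in\Orb_\cF(K)^\op}A^B\qquad\text{and}\qquad\Idem(A^K)\cong\lim_{K/B\in\Orb_\cF(K)^\op}\Idem(A^B).\]
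\end{lemma}
\begin{proof}
We have \(\imap(\EF,A)\simeq\imap_A(A\otimes\EF,A)\simeq0\), so \(A\simeq\imap(E\cF_+,A)\).
As a \(K\)-space, \(E\cF\) is the colimit of the orbits in \(\Orb_\cF(K)\), which gives the first formula.
The \(\einfty\)-ring \(\Sph\times\Sph\) is \'etale over \(\Sph\), so by \cite[cor.~7.5.4.6]{HA}
\[\Map_{\CAlg}(\Sph\times\Sph,T)\simeq\Hom(\mathbb Z\times\mathbb Z,\pi_0T)=\Idem(T).\]
Thus \(\Idem\) preserves limits (this is \cite[prop.~2.39]{Mat16}), and the second formula follows.
\end{proof}

\section{Tempered cohomology}\label{sec:tempered}

Fix an oriented \(\PP\)-divisible group \(\GG\) over a noetherian \(\einfty\)-ring \(R\), and abbreviate \(A=R(\GG)\).
This is the global ring spectrum representing tempered cohomology \cite{GLP,BDL26}.
It has underlying objects \(A_G\in\CAlg(\Sp_G)\), with \(A_e=R\), and each homomorphism \(f:H\to G\) gives a ring map \(f^*A_G\to A_H\), which is an equivalence if \(f\) is injective.
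In particular \(A_G\) is an \(R\)-algebra, and \(f\) induces \(f^*:A^G\to A^H\).
If \(f\) is surjective, then \(\Phi^H\circ f^*\simeq\Phi^G\), so we also get an inflation map of rings \(\Phi^GA\to\Phi^HA\) compatible with \(f^*\).

We quote the following facts, of which the first is part of the construction.
\begin{enumerate}
\item[(T1)] \cite[thm.~3.5.5, cons.~4.0.3]{Ell3}
For \(B\) abelian, \(\pi_0A^B\) is a finite locally free \(\pi_0R\)-algebra.
For any field \(k\) over \(\pi_0R\) there is a bijection, natural for homomorphisms in \(B\),
\[\Hom_{\pi_0R\text{-alg}}(\pi_0A^B,k)\cong\Hom(\widehat B,\GG(k)).\]
\item[(T2)] \cite[prop.~5.4.4]{BDL26}
If \(H\) is not abelian, then \(\Phi^HA\simeq0\).
\item[(T3)] \cite[prop.~4.2.15]{Ell3}
For a prime \(p\), let \(J_p=\ker(\pi_0A^{C_p}\to\pi_0R)\).
Since \(\GG\) is oriented, the comparison map \(A^{C_p}\to R^{hC_p}\) is a \(J_p\)-completion, and the Tate construction \(R^{tC_p}\) is \(J_p\)-local.
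\end{enumerate}
The ideal \(J_p\) is finitely generated by (T1).
As \(R\) is noetherian, every \(\pi_0A^G\) is finite over \(\pi_0R\) \cite[\S4.7]{Ell3}.
So \(I_\GG(\cF)\) is finitely generated, and the recollement in theorem A is defined.

\subsection{Supports and idempotents}\label{ssec:support}

\begin{definition}
Let \(B\) be abelian.
A \emph{point} of \(A^B\) is a ring map \(\phi:\pi_0A^B\to k\) to an algebraically closed field.
It makes \(k\) a \(\pi_0R\)-algebra and corresponds by (T1) to a homomorphism \(\widehat B\to\GG(k)\).
The \emph{support} of \(\phi\) is the subgroup \(\supp\phi\subset B\) characterized by
\[\ker\bigl(\widehat B\to\GG(k)\bigr)=\{\chi\in\widehat B\mid\chi\text{ is trivial on }\supp\phi\}.\]
\end{definition}

A homomorphism \(f:B\to B'\) of abelian groups sends \(\phi\) to the point \(\phi\circ f^*\) of \(A^{B'}\), which corresponds to the composite \(\widehat{B'}\to\widehat B\to\GG(k)\).
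A character \(\chi\) lies in the kernel of this composite exactly when \(\chi\circ f\) is trivial on \(\supp\phi\).
Hence
\begin{equation}\label{eq:supp}
\supp(\phi\circ f^*)=f(\supp\phi).
\end{equation}

\begin{proposition}\label{prop:zeros}
Let \(\cF\) be a family of subgroups of \(G\), and let \(H\subset G\) be abelian.
If a point \(\phi:\pi_0A^H\to k\) vanishes on \(\res^G_HI_\GG(\cF)\), then \(\supp\phi\in\cF\).
\end{proposition}
\begin{proof}
Let \(\Lambda\to k\) be the strict henselization of \(\pi_0R\) at the geometric point \(\pi_0R\to k\) determined by \(\phi\).
It is a filtered colimit of \'etale \(\pi_0R\)-algebras.
Since \(\pi_0\) is an equivalence from \'etale \(R\)-algebras to \'etale \(\pi_0R\)-algebras \cite[thm.~7.5.0.6]{HA}, there is a flat \(\einfty\)-\(R\)-algebra \(R'\) with \(\pi_0R'=\Lambda\).
Put \(D=R'\otimes_RA_G\in\CAlg(\Sp_G)\).
Fixed points commute with colimits, so by flatness
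\[\pi_0D^K=\Lambda\otimes_{\pi_0R}\pi_0A^K\qquad\text{for all }K\subset G.\]
By (T2), the geometric fixed points of the \(A_G\)-algebra \(D\) vanish at all nonabelian subgroups.
So lemma~\ref{lem:idem} applies to \(D\) and the family of abelian subgroups.

Let \(B\subset G\) be abelian.
By (T1), \(\pi_0D^B\) is finite over the henselian ring \(\Lambda\), so it is a finite product of local rings \cite[Tag 04GG]{Stacks}.
The residue field of \(\Lambda\) is separably closed, so each factor has exactly one \(\Lambda\)-algebra map to \(k\).
The factors are therefore indexed by the set
\[X(B)=\Hom_{\Lambda\text{-alg}}(\pi_0D^B,k)=\Hom_{\pi_0R\text{-alg}}(\pi_0A^B,k),\]
and evaluation identifies \(\Idem(D^B)\) with the set of functions \(X(B)\to\{0,1\}\).
Define \(e_B\in\Idem(D^B)\) by
\[\psi(e_B)=\begin{cases}0&\text{if }\supp\psi\in\cF,\\1&\text{if }\supp\psi\notin\cF,\end{cases}\qquad\psi\in X(B).\]

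A map of orbits \(G/B\to G/B'\) acts on these rings as \(c^*\), for a conjugation \(c:B\to B'\), \(b\mapsto g^{-1}bg\).
Since \(\cF\) is closed under conjugation, \eqref{eq:supp} gives \(c^*e_{B'}=e_B\).
By lemma~\ref{lem:idem}, the \(e_B\) are thus the restrictions of an idempotent \(e\in\pi_0D^G\).

If \(K\in\cF\), then \(e_B=0\) for every abelian \(B\subset K\), because \(\cF\) is closed under subgroups.
Lemma~\ref{lem:idem} for \(K\) now shows that \(\res^G_Ke=0\).
Using flatness of \(\Lambda\) once more, we obtain
\[e\in\ker\Bigl(\pi_0D^G\to\prod_{K\in\cF}\pi_0D^K\Bigr)=\Lambda\otimes_{\pi_0R}I_\GG(\cF).\]
The point \(\phi\in X(H)\) is \(\Lambda\)-linear and vanishes on \(\res^G_HI_\GG(\cF)\), so \(\phi(e_H)=\phi(\res^G_He)=0\).
By the definition of \(e_H\), this says that \(\supp\phi\in\cF\).
\end{proof}

\begin{example}
Take \(\GG=\mu_{\PP^\infty}\) over \(\KU\) and \(k\) of characteristic \(p\).
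Then \(e\) is an idempotent of the kind familiar from Brauer's induction theorem.
As a class function, it is \(1\) on \(g\in G\) if the prime-to-\(p\) part of \(g\) generates a subgroup outside \(\cF\), and \(0\) otherwise.
\end{example}

\subsection{Family completion over affines}\label{ssec:affine}

It remains to see that modules over \(\Phi^HA\) live on the points whose support is all of \(H\).

\begin{lemma}\label{lem:detect}
Let \(H\) be abelian and let \(N\) be a nonzero \(\Phi^HA\)-module.
Then there is an element \(y\in\pi_0A^H\) such that \(N[y^{-1}]\not\simeq0\) and \(\phi(y)=0\) for every point \(\phi\) with \(\supp\phi\neq H\).
\end{lemma}
\begin{proof}
For a prime \(p\), the Tate square
\[\begin{tikzcd}
A^{C_p}\arrow[r]\arrow[d]&\Phi^{C_p}A\arrow[d]\\
R^{hC_p}\arrow[r]&R^{tC_p}
\end{tikzcd}\]
is a pullback of \(A^{C_p}\)-modules.
By (T3), both \(R^{tC_p}\) and the common fibre of the vertical maps are \(J_p\)-local.
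Hence \(\Phi^{C_p}A\) is \(J_p\)-local, and so is every module over it.
A nonzero \(\Phi^{C_p}A\)-module is therefore not \(J_p\)-nilpotent: by \eqref{eq:Inil}, it stays nonzero after inverting some element of \(J_p\).

List the surjections from \(H\) to groups of prime order as \(f_i:H\to C_{p_i}\), for \(1\le i\le m\).
Inflation along \(f_i\) makes any \(\Phi^HA\)-module a \(\Phi^{C_{p_i}}A\)-module.
Starting from \(N_0=N\), we can thus successively choose \(x_i\in J_{p_i}\) such that the \(\Phi^HA\)-module \(N_i=N_{i-1}[(f_i^*x_i)^{-1}]\) is nonzero.
Put \(y=\prod_if_i^*x_i\), so that \(N[y^{-1}]\simeq N_m\not\simeq0\).

If \(\supp\phi\neq H\), then some \(f_i\) is trivial on \(\supp\phi\).
By \eqref{eq:supp}, the point \(\phi\circ f_i^*\) has trivial support, so it corresponds to the zero homomorphism in (T1).
It therefore factors through restriction to the trivial group, and so vanishes on \(J_{p_i}\).
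Hence \(\phi(y)=0\).
\end{proof}

\begin{theorem}\label{thm:main}
Let \(\cF\) be a family of subgroups of \(G\).
An \(A_G\)-module \(M\) is \(\cF\)-nilpotent if and only if it is \(I_\GG(\cF)\)-nilpotent.
Consequently \(\cR(\EF)\) and \(\cR(I_\GG(\cF))\) induce equivalent recollements of \(\Mod_{A_G}(\Sp_G)\), with the same local objects, complete objects, and completion functors.
\end{theorem}
\begin{proof}
We use the criteria \eqref{eq:Inil} and \eqref{eq:Fnil}.
Suppose that \(M\) is \(\cF\)-nilpotent, and let \(x\in I_\GG(\cF)\).
Then \((\Phi^HM)[x^{-1}]\) vanishes for \(H\notin\cF\) because \(\Phi^HM\simeq0\), and for \(H\in\cF\) because \(\res^G_Hx=0\).
So \(M[x^{-1}]\simeq0\).

Conversely, let \(M\) be \(I_\GG(\cF)\)-nilpotent, and suppose that \(N=\Phi^HM\) is nonzero for some \(H\notin\cF\).
By (T2), \(H\) is abelian.
Choose \(y\) as in lemma~\ref{lem:detect}, and consider the radical ideal
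\[\mathfrak a=\{z\in\pi_0A^H\mid N[z^{-1}]\simeq0\}.\]
It contains \(\res^G_HI_\GG(\cF)\) but not \(y\).
So there is a point \(\phi\) of \(A^H\) which vanishes on \(\mathfrak a\) and has \(\phi(y)\neq0\).
The first property gives \(\supp\phi\in\cF\) by proposition~\ref{prop:zeros}, and the second gives \(\supp\phi=H\).
This contradicts \(H\notin\cF\).
\end{proof}

\begin{remark}
The proof used only (T1)--(T3).
If nilpotence for an arbitrary ideal is defined by \eqref{eq:Inil}, then the comparison of nilpotent modules needs neither that \(R\) is noetherian nor that \(I_\GG(\cF)\) is finitely generated.
\end{remark}

Let \(\cF_n\) be the class of finite abelian groups with at most \(n\) generators.

\begin{proposition}\label{prop:height}
Suppose that, for every prime \(\ell\) and every prime ideal \(\mathfrak p\subset\pi_0R\), the \'etale part of \(\GG_{(\ell)}\) over \(\widehat R_{\mathfrak p}\) has height at most \(n\).
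Then \(\Phi^HA\simeq0\) for \(H\notin\cF_n\), and the functor \(\Glo^\op\to\CAlg(\Sp)\), \(\BB G\mapsto A^G\), is right Kan extended from the full subcategory \(\Glo_{\cF_n}^\op\) on the groups in \(\cF_n\).
\end{proposition}
\begin{proof}
For \(k\) algebraically closed, the hypothesis gives \(\GG(k)\cong\bigoplus_\ell(\mathbb Q_\ell/\mathbb Z_\ell)^{h_\ell}\) with all \(h_\ell\le n\).
The dual of the support of a point embeds in \(\GG(k)\), so every support lies in \(\cF_n\).
Let \(H\notin\cF_n\) be abelian.
If \(\Phi^HA\) were nonzero, the element \(y\) of lemma~\ref{lem:detect} for \(N=\Phi^HA\) would vanish at every point.
It would then be nilpotent, contradicting \(N[y^{-1}]\not\simeq0\).
Together with (T2), this proves the first claim.

By lemma~\ref{lem:idem}, \(A^G\) is now the limit of the \(A^B\) over \(\Orb_{\cF_n}(G)^\op\).
The category \(\Orb_{\cF_n}(G)\) is the full subcategory of \((\Glo_{\cF_n})_{/\BB G}\) on the injective homomorphisms.
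Since \(\cF_n\) is closed under quotients, passing to images is left adjoint to its inclusion, which is therefore cofinal.
This gives the pointwise formula for the right Kan extension.
\end{proof}

\subsection{Family completion over locally noetherian geometric stacks}\label{ssec:stacks}

As in \cite[\S3.3]{Tok26}, the passage to stacks is a matter of flat descent.
Let \(\cM\simeq\colim_i\Spec R_i\) be a small colimit of noetherian affines with flat transition maps, and let \(\GG\) be an oriented \(\PP\)-divisible group over \(\cM\).
Write \(A_i\) for the global ring spectrum of its pullback to \(R_i\).
By \cite[props.~5.2.6, 5.3.3]{BDL26}, the \((A_i)_G\) are the pullbacks of an algebra
\[\cO_\cM(\GG)_G\in\CAlg(\Sp_G\otimes\QCoh(\cM)).\]
The relative spectrum of its \(G\)-fixed points is the stack \(\GG(\BB G)\simeq\colim_i\Spec A_i^G\).
Quasi-coherent sheaves on such a colimit form the limit of the module categories of the charts, and its underlying space is the colimit of their Zariski spectra.

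\begin{construction}\label{cons:stack}
Let \(I_i\subset\pi_0A_i^G\) be the ideal of \(\cF\) on the \(i\)-th chart.
For a transition map \(R_i\to R_j\) we have \(A_j^K\simeq R_j\otimes_{R_i}A_i^K\) for all \(K\subset G\), so flatness gives \(I_j=I_i\cdot\pi_0A_j^G\).
The idempotent algebras \(L_{I_i}\) are therefore compatible with base change.
Since idempotent algebras form a poset, they glue to an idempotent algebra \(L\in\QCoh(\GG(\BB G))\).
We put \(\cR(I_\GG(\cF))=\cR(L)\).

This is the recollement considered in \cite{Tok26}.
Indeed, the restriction maps \(\pi_0A_i^G\to\pi_0A_i^K\) are finite, so \(V(I_i)\) is the union of the images of \(\Spec\pi_0A_i^K\) for \(K\in\cF\).
The \(V(I_i)\) thus glue to a closed subset of \(|\GG(\BB G)|\), which is the union of the images of the \(|\GG(\BB K)|\).
Its open complement \(U\) is the colimit of the quasi-compact opens \(U_i\) complementary to the \(V(I_i)\), and
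\[\QCoh(U)\simeq\lim_i\QCoh(U_i)\simeq\lim_i\Mod_{L_{I_i}}(\Sp)\simeq\Mod_L\bigl(\QCoh(\GG(\BB G))\bigr).\]
So \(L\) is the pushforward of \(\cO_U\).
\end{construction}

\begin{theorem}\label{thm:stack}
For every finite group \(G\) and every family \(\cF\), the recollements \(\cR(\EF)\) and \(\cR(I_\GG(\cF))\) induce equivalent recollements of \(\Mod_{\cO_\cM(\GG)_G}(\Sp_G\otimes\QCoh(\cM))\).
\end{theorem}
\begin{proof}
Let \(M\) be a module, with pullbacks \(M_i\) to the charts.
The pullback functors are symmetric monoidal and jointly conservative.
So \(\EF\otimes M\) vanishes if and only if every \(\EF\otimes M_i\) does, and \(L\otimes M\) vanishes if and only if every \(L_{I_i}\otimes M_i\) does.
These conditions agree by theorem~\ref{thm:main}.
\end{proof}

\end{document}
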